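\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\KK}{\mathbb K}
\newcommand{\FF}{\mathbb F}
\renewcommand{\AA}{\mathbb A}
\newcommand{\BQ}{\mathbf Q}
\newcommand{\Bm}{\mathbf m}
\newcommand{\CU}{\mathcal U}
\newcommand{\CX}{\mathcal X}
\newcommand{\CI}{\mathcal I}
\newcommand{\CJ}{\mathcal J}
\newcommand{\CK}{\mathcal K}
\newcommand{\sX}{\mathsf X}
\newcommand{\sI}{\mathsf I}
\newcommand{\sK}{\mathsf K}
\newcommand{\FS}{\mathfrak S}
\newcommand{\Sc}{\mathscr S}
\newcommand{\He}{\mathscr H}
\newcommand{\hH}{\widehat{\mathscr H}}
\newcommand{\vL}{\varLambda}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\s}{\sigma}
\newcommand{\vf}{\varphi}
\newcommand{\End}{\operatorname{End}}
\newcommand{\qbin}[2]{\left[\begin{smallmatrix}#1\\#2\end{smallmatrix}\right]}

\newtheorem{thm}{Theorem}[section]
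\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newcommand{\para}{\refstepcounter{thm}\par\medskip\noindent\textbf{\thethm.} }
\newcommand{\rmks}{\refstepcounter{thm}\par\medskip\noindent\textbf{Remarks \thethm.} }
\numberwithin{equation}{thm}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}
\allowdisplaybreaks

\title[Wada's realization of cyclotomic $q$-Schur algebras]
{A short proof of Wada's realization of cyclotomic $q$-Schur algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Wada's theorem that a cyclotomic $q$-Schur algebra is a quotient of the algebra $\mathcal U_{q,\mathbf Q}(\mathbf m)$, together with its integral version. We verify the defining relations on explicit matrices of rational functions, and carry them over to the cyclotomic $q$-Schur algebra by a faithful representation of the affine Hecke algebra. The same comparison yields the divided powers. We then deduce surjectivity from the semistandard basis by one induction.
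\end{abstract}

\maketitle
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

\para
Dipper, James and Mathas \cite{DJM} attached a cyclotomic $q$-Schur algebra $\Sc_{n,r}(\Bm)$ to the Ariki--Koike algebra $\He_{n,r}$ and a tuple $\Bm=(m_1,\dots,m_r)$ of positive integers. For $r=1$ it is the $q$-Schur algebra, a homomorphic image of $U_q(\mathfrak{gl}_m)$ (\cite{J}, \cite{BLM}). Wada found an algebra $\CU_{q,\BQ}(\Bm)$ which takes the place of the quantum group for every $r$. He proved in \cite[Theorem 8.1]{W2} that explicit formulas define a homomorphism
\[
\Psi:\CU_{q,\BQ}(\Bm)\longrightarrow \Sc_{n,r}(\Bm),
\]
that $\Psi$ restricts to the integral forms, and that both maps are onto when $m_k\geq n$ for $k<r$. This paper gives a short proof of these three statements (Theorem \ref{main}).

\para
In \cite[\S7]{W2} the relations are checked inside $\He_{n,r}$, by a long series of inductions which move Jucys--Murphy elements past sums of products of the generators $T_a$. The divided powers require a separate factorization of such sums. Surjectivity is quoted from \cite[Proposition 6.4]{W1}, which rests on the Borel subalgebras of Du and Rui \cite{DR}.

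A second construction appears in \cite{W3}, following the link found in \cite{KW} with the shifted quantum affine algebras of \cite{FT}. It uses quantum affine Schur--Weyl duality, the isomorphism between the two presentations of a quantum affine algebra, the coproduct of the shifted algebra, and a presentation of the permutation modules of $\He_{n,r}$. A diagrammatic presentation of $\Sc_{n,r}(\Bm)$, with different generators, is given in \cite{SSW}.

\para
Our proof has three steps. In \S\ref{sec:U} we represent $\CU_{q,\BQ}(\Bm)$ by matrices indexed by the colourings of $n$ points. Here $[\CX^+_{i,t},\CX^-_{i,s}]$ is computed by one partial fraction expansion, and every other relation involves at most three points (Proposition \ref{matrices}).

In \S\ref{sec:gen} we write Wada's operators as \emph{left} multiplications by elements of the affine Hecke algebra. In this form they make sense for every module, so identities between them can be tested on one faithful module. On the field of rational functions they become the above matrices. This proves the relations and computes the divided powers at the same time (Proposition \ref{transfer}).

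Finally, an induction on the row sums of a tableau expresses the semistandard basis through the divided powers (Proposition \ref{generation}).

Apart from standard properties of Hecke algebras, we quote only the semistandard basis theorem of \cite{DJM}, and only for surjectivity. No result of \cite{W1}, \cite{W2}, \cite{W3} or \cite{DR}, and no theory of quantum affine algebras, is used.

\para
The ingredients have precedents. When $r=1$, our matrices are a form of the polynomial representation of Ginzburg and Vasserot (\cite{GV}, \cite{V}), and partial fractions are the customary tool for such representations. Inserting a factor $x-Q_k$ corresponds to the shift homomorphism of \cite{FT}, as in \cite{KW} and \cite{W3}. Faithful polynomial representations of affine Schur algebras are used in \cite{MiS}, \cite{MaS} and \cite{SSW}. Lemma \ref{sym} is a formula of Macdonald \cite{M}. Proposition \ref{generation} is due to \cite{DR} and \cite{W1}, and our induction is a variant of the triangularity argument of \cite{BLM}. The contribution of this paper is the direct route from these ideas to Wada's theorem.

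\section{Notation}

\para \textbf{Coefficients.}
Let $\AA=\ZZ[q^{\pm1},Q_0,\dots,Q_{r-1}]$, with fraction field $\KK$. These rings are called $\widetilde\AA$ and $\widetilde\KK$ in \cite{W2}. Put $\xi=q-q^{-1}$, $[d]=(q^d-q^{-d})/\xi$ and $[d]!=[1]\cdots[d]$.

\para \textbf{Cartan data.}
Fix $n$ and $\Bm$, and put $m=m_1+\dots+m_r$. We write the index $(i,k)$ of \cite{W2} as the integer $m_1+\dots+m_{k-1}+i$. For $1\le i<m$ and $1\le j\le m$, put $\alpha_i=\varepsilon_i-\varepsilon_{i+1}\in\ZZ^m$, $a_{ij}=\delta_{i,j}-\delta_{i+1,j}$ and
\[
g_i(x)=\begin{cases}x-Q_k&\text{if } i=m_1+\dots+m_k \text{ for some } k,\\ 1&\text{otherwise.}\end{cases}
\]

\para \textbf{Colourings.}
Let $\vL=\{\mu\in\ZZ_{\ge0}^m\mid \sum_j\mu_j=n\}$. A \emph{colouring} is a map $c:\{1,\dots,n\}\to\{1,\dots,m\}$. We write $C_j=c^{-1}(j)$, and call $(|C_1|,\dots,|C_m|)\in\vL$ the \emph{weight} of $c$. For a set $E$ of points, $c\pm E$ is obtained by adding $\pm1$ to the colours on $E$. We abbreviate $c\pm\{a\}$ to $c\pm a$. The group $\FS_n$ acts on colourings from the right by composition, and $s_a=(a,a+1)$.

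For a composition $\mu$ of $n$, of any length, let $c_\mu$ be the weakly increasing map with fibres $B^\mu_j=c_\mu^{-1}(j)$ of sizes $\mu_j$. We call these fibres \emph{blocks}. The stabilizer of $c_\mu$ is the Young subgroup $\FS_\mu$, whose longest element has length $\ell_\mu=\sum_j\binom{\mu_j}{2}$.

\para \textbf{Rational functions.} \label{rational}
Let $\FF=\KK(x_1,\dots,x_n)$, with $w(x_a)=x_{w(a)}$ for $w\in\FS_n$. Put
\[
\om_{ab}=\frac{qx_a-q^{-1}x_b}{x_a-x_b}\qquad(a\ne b).
\]
The substitution $q\mapsto q^{-1}$ sends $\om_{ab}$ to $\om_{ba}$. For distinct $a,b,p$ we have
\begin{equation}\label{omega}
\om_{ab}+\om_{ba}=[2],\qquad 1+\om_{pa}\om_{pb}=\om_{ab}\om_{pa}+\om_{ba}\om_{pb}.
\end{equation}
Indeed, as functions of $x_p$, the two sides of the second identity have the same simple poles, the same residues, and the value $1+q^2$ at infinity.

For a set $E$ of points, define $P^\pm_0(E)=\pm(1-q^{\mp2|E|})/\xi$ and
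\begin{equation}\label{G}
G^\pm(E;z)=\prod_{a\in E}\frac{1-q^{\mp1}x_az}{1-q^{\pm1}x_az}=1\pm\xi\sum_{t\ge1}P^\pm_t(E)z^t .
\end{equation}
Each factor equals $1\pm\xi\sum_{e\ge1}q^{\pm(e-1)}x_a^ez^e$. Hence, for $t\geq1$, a monomial of degree $t$ involving exactly $l$ of the variables has coefficient $q^{\pm(t-1)}(1-q^{\mp2})^{l-1}$ in $P_t^\pm(E)$. So for all $t\ge0$, $P^\pm_t(E)$ is a symmetric polynomial over $\ZZ[q^{\pm1}]$, namely the polynomial $q^{\pm(t-1)}\Phi_t^\pm$ of \cite{W2}.

\section{The algebra $\CU_{q,\BQ}(\Bm)$ and a matrix representation}\label{sec:U}

This section recalls Wada's algebra and solves its relations by matrices over $\FF$.

\begin{definition}[{\cite[\S4]{W2}}]
The $\KK$-algebra $\CU=\CU_{q,\BQ}(\Bm)$ has generators $\CX^\pm_{i,t}$, $\CI^\pm_{j,t}$, $\CK^\pm_j$ ($1\le i<m$, $1\le j\le m$, $t\ge0$) and the following relations. In (R3)--(R5), $\epsilon$ and $\eta$ are signs and $\kappa=\epsilon a_{ij}$.
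\begin{gather*}
\tag{R1} \CK_j^+\CK_j^-=\CK_j^-\CK_j^+=1,\qquad (\CK_j^\pm)^2=1\pm\xi\,\CI^\mp_{j,0},\\
\tag{R2} \text{all the elements $\CK_j^\pm$ and $\CI^\pm_{j,t}$ commute},\\
\tag{R3} \CK_j^+\CX^\epsilon_{i,t}\CK_j^-=q^{\kappa}\CX^\epsilon_{i,t},\\
\tag{R4} q^{\eta\kappa}\CI^\eta_{j,0}\CX^\epsilon_{i,t}-q^{-\eta\kappa}\CX^\epsilon_{i,t}\CI^\eta_{j,0}=\kappa\,\CX^\epsilon_{i,t},\\
\tag{R5} [\CI^\eta_{j,s+1},\CX^\epsilon_{i,t}]=q^{\eta\kappa}\CI^\eta_{j,s}\CX^\epsilon_{i,t+1}-q^{-\eta\kappa}\CX^\epsilon_{i,t+1}\CI^\eta_{j,s},\\
\tag{R6} [\CX^+_{i,t},\CX^-_{j,s}]=\delta_{i,j}\,\CK_i^+\CK_{i+1}^-\cdot
\begin{cases}\CJ_{i,s+t}&\text{if }g_i=1,\\ \CJ_{i,s+t+1}-Q_k\CJ_{i,s+t}&\text{if }g_i=x-Q_k,\end{cases}\\
\tag{R7a} [\CX^\pm_{i,t},\CX^\pm_{j,s}]=0\qquad(|i-j|>1),\\
\tag{R7b} \CX^\pm_{i,t+1}\CX^\pm_{i,s}-q^{\pm2}\CX^\pm_{i,t}\CX^\pm_{i,s+1}=q^{\pm2}\CX^\pm_{i,s}\CX^\pm_{i,t+1}-\CX^\pm_{i,s+1}\CX^\pm_{i,t},\\
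\tag{R7c} \CX^+_{i,t+1}\CX^+_{i+1,s}-\CX^+_{i,t}\CX^+_{i+1,s+1}=q^{-1}\CX^+_{i+1,s}\CX^+_{i,t+1}-q\CX^+_{i+1,s+1}\CX^+_{i,t},\\
\tag{R7d} \CX^-_{i+1,s}\CX^-_{i,t+1}-\CX^-_{i+1,s+1}\CX^-_{i,t}=q^{-1}\CX^-_{i,t+1}\CX^-_{i+1,s}-q\CX^-_{i,t}\CX^-_{i+1,s+1},\\
\tag{R8} \CX^\pm_{j,u}\CX^\pm_{i,s}\CX^\pm_{i,t}-[2]\CX^\pm_{i,s}\CX^\pm_{j,u}\CX^\pm_{i,t}+\CX^\pm_{i,s}\CX^\pm_{i,t}\CX^\pm_{j,u}+(s\leftrightarrow t)=0\quad(|i-j|=1).
\end{gather*}
Here $\CJ_{i,0}=\CI^+_{i,0}-\CI^-_{i+1,0}+\xi\,\CI^+_{i,0}\CI^-_{i+1,0}$ and, for $t>0$,
\[
\CJ_{i,t}=q^{-t}\CI^+_{i,t}-q^t\CI^-_{i+1,t}-\xi\sum_{b=1}^{t-1}q^{2b-t}\CI^+_{i,t-b}\CI^-_{i+1,b}.
\]
The integral form $\CU_\AA$ is the $\AA$-subalgebra generated by all $\CI^\pm_{j,t}$, $\CK_j^\pm$,
\[
\CX^{\pm(d)}_{i,t}=\frac{(\CX^\pm_{i,t})^d}{[d]!}\quad\text{and}\quad
\qbin{\CK_j;0}{d}=\prod_{b=1}^d\frac{q^{1-b}\CK_j^+-q^{b-1}\CK_j^-}{q^b-q^{-b}}\qquad(d\ge0).
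\]
\end{definition}

\para \label{defmat}
Consider matrices over $\FF$ whose rows and columns are indexed by colourings. We define $K_j^\pm$, $I^\pm_{j,t}$ and $X^\pm_{i,t}$ by listing their entries, all unlisted ones being zero:
\begin{align*}
K_j^\pm(c,c)&=q^{\pm|C_j|},\qquad I^\pm_{j,t}(c,c)=P_t^\pm(C_j),\\
X^+_{i,t}(c,c+a)&=x_a^t\,g_i(x_a)\prod_{b\in C_i\setminus\{a\}}\om_{ab}&&(a\in C_i),\\
X^-_{i,t}(c,c-a)&=x_a^t\prod_{b\in C_{i+1}\setminus\{a\}}\om_{ba}&&(a\in C_{i+1}).
\end{align*}
We say that $X^\pm_{i,t}$ \emph{moves} the point $a$. A move carries one factor $\om$ for each other point in the colour that $a$ leaves. The $(c,c')$ entry of a product of these matrices is a sum over sequences of moves from $c$ to $c'$, with the leftmost factor moving first.

\begin{prop}\label{matrices}
The matrices $K_j^\pm$, $I^\pm_{j,t}$, $X^\pm_{i,t}$ satisfy \textup{(R1)--(R8)}.
\end{prop}

\begin{proof}
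\emph{Relations \textup{(R1)--(R5)}.} The first two are immediate. Suppose that $X^\epsilon_{i,t}$ moves $a$, taking $c$ to $c'$. Then $|C_j|-|C'_j|=\kappa$, which gives (R3). Writing $P_s=P^\eta_s(C_j)$ and $P'_s=P^\eta_s(C'_j)$, we also get $q^{\eta\kappa}P_0-q^{-\eta\kappa}P_0'=[\kappa]=\kappa$, which is (R4). By \eqref{G},
\[
(1-q^{\eta\kappa}x_az)\,G^\eta(C_j;z)=(1-q^{-\eta\kappa}x_az)\,G^\eta(C'_j;z).
\]
For $s\ge1$, the coefficient of $z^{s+1}$ gives $P_{s+1}-P'_{s+1}=x_a(q^{\eta\kappa}P_s-q^{-\eta\kappa}P'_s)$, which is (R5). The coefficient of $z$ gives $P_1-P_1'=\kappa x_a$, and by (R4) this is the case $s=0$.

\smallskip
\emph{Relation \textup{(R6)}.} Suppose first that $X^+_{i,t}$ moves $a$ and $X^-_{j,s}$ moves $b\ne a$. The two moves can be made in either order. The factors involving both points amount, in either order, to $\om_{ab}$ if $j\in\{i-1,i\}$ and to $1$ otherwise. The other factors do not depend on the order, so these terms cancel in the commutator.

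If one point makes both moves, then $j=i$ and the colouring is unchanged. Thus the commutator vanishes for $j\neq i$, and for $j=i$ it is diagonal, with $(c,c)$ entry
\begin{equation}\label{comm}
\Big(\sum_{a\in C_i}-\sum_{a\in C_{i+1}}\Big)x_a^{s+t}g_i(x_a)\,\psi_a,
\qquad \psi_a=\prod_{b\in C_i\setminus\{a\}}\om_{ab}\prod_{b\in C_{i+1}\setminus\{a\}}\om_{ba}.
\end{equation}
Let $\gamma=q^{|C_i|-|C_{i+1}|}$, and let $J_t$ be the $(c,c)$ entry of the matrix corresponding to $\CJ_{i,t}$. The definition of $\CJ_{i,t}$ says that
\[
1-\xi J_0=\gamma^{-2},\qquad 1+\xi\sum_{t\ge1}J_tz^t=G^+(C_i;q^{-1}z)\,G^-(C_{i+1};qz).
\]
Therefore
\begin{align*}
\gamma^{-1}+\xi\sum_{t\ge0}\gamma J_tz^t
&=\prod_{a\in C_i}\frac{q-q^{-1}x_az}{1-x_az}\prod_{a\in C_{i+1}}\frac{q^{-1}-qx_az}{1-x_az}\\
&=\gamma^{-1}+\xi\Big(\sum_{a\in C_i}-\sum_{a\in C_{i+1}}\Big)\frac{\psi_a}{1-x_az},
\end{align*}
where the last line is the partial fraction expansion in $z$. So $\gamma J_t=(\sum_{C_i}-\sum_{C_{i+1}})\,x_a^t\psi_a$ for all $t\geq0$. Together with \eqref{comm}, this is (R6).

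\smallskip
\emph{Relations \textup{(R7)} and \textup{(R8)} for $X^+$.} Now colours only increase, so the pair $(c,c')$ determines which points leave which colours. Only the order of the moves can vary. The factors $g_i(x_a)$, and the factors $\om_{ab}$ in which $b$ never moves, are common to all terms, and we omit them.

In (R7a) two distinct points move and no factor $\om$ remains, so the relation holds.

In (R7b) two points $a,b$ leave the colour $i$. Since $(x_a-q^2x_b)\om_{ab}$ is antisymmetric in $a,b$, the left side is $(x_a^tx_b^s-x_a^sx_b^t)(x_a-q^2x_b)\om_{ab}$. This is antisymmetric in $s,t$, as (R7b) asserts.

In (R7c) let $a$ leave $i$ and $b$ leave $i+1$. If $a=b$, both sides vanish. Otherwise the relation reads $(x_a-x_b)\om_{ba}=q^{-1}x_a-qx_b$, which is true.

In (R8) let $a\ne b$ leave $i$ and let $p$ leave $j$. After symmetrizing in $s,t$, every order of the moves carries the factor $(x_a^sx_b^t+x_a^tx_b^s)x_p^u$. Summing the remaining factors over the possible orders, and using $\om_{ab}+\om_{ba}=[2]$, we obtain the following table. The case $p=b$ is the same as $p=a$.
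\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|c|c|c}
 & X_jX_iX_i & X_iX_jX_i & X_iX_iX_j\\ \hline
j=i+1,\ p\ne a,b & [2] & \om_{ab}\om_{pa}+\om_{ba}\om_{pb} & [2]\,\om_{pa}\om_{pb}\\
j=i-1,\ p\ne a,b & [2]\,\om_{ap}\om_{bp} & \om_{ab}\om_{bp}+\om_{ba}\om_{ap} & [2]\\
j=i+1,\ p=a & 0 & \om_{ab} & [2]\,\om_{ab}\\
j=i-1,\ p=a & [2] & 1 & 0
\end{array}
\]
In each row the outer entries add up to $[2]$ times the middle one. For the first two rows this is \eqref{omega} and its image under $q\mapsto q^{-1}$.

\smallskip
\emph{Relations \textup{(R7)} and \textup{(R8)} for $X^-$.} The preceding argument also applies with every $g_i$ replaced by $1$. Renaming each colour $j$ as $m+1-j$ and substituting $q\mapsto q^{-1}$ then turns $X^+_{i,t}$ into $X^-_{m-i,t}$, and turns the relations just proved into the required ones.
\end{proof}

\section{Review of Hecke algebras and cyclotomic $q$-Schur algebras}

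Here we fix conventions and state the results that we quote.

\para
For $R=\AA$ or $\KK$, the Ariki--Koike algebra $\He^R=\He^R_{n,r}$ is generated over $R$ by $T_0,\dots,T_{n-1}$, subject to $(T_0-Q_0)\cdots(T_0-Q_{r-1})=0$ and
\begin{equation}\label{hecke}
\begin{gathered}
(T_a-q)(T_a+q^{-1})=0,\qquad T_aT_{a+1}T_a=T_{a+1}T_aT_{a+1}\qquad(a\ge1),\\
T_0T_1T_0T_1=T_1T_0T_1T_0,\qquad T_aT_b=T_bT_a\quad(|a-b|>1).
\end{gathered}
\end{equation}
Put $L_1=T_0$ and $L_{a+1}=T_aL_aT_a$. These elements commute, and the products $L_1^{e_1}\cdots L_n^{e_n}T_w$ with $0\le e_a<r$ and $w\in\FS_n$ form an $R$-basis \cite{AK}. In particular $\He^\AA\subset\He^\KK$. Let $*$ be the anti-automorphism fixing every $T_a$.

For compositions $\rho,\mu$ of $n$ with $\FS_\rho\subset\FS_\mu$, put
\[
\s_\mu=\sum_{w\in\FS_\mu}q^{\ell(w)}T_w,\qquad \s_{\mu/\rho}=\sum_w q^{\ell(w)}T_w,
\]
where the second sum is over the shortest representatives of $\FS_\mu/\FS_\rho$. Then $\s_\mu=\s_{\mu/\rho}\s_\rho=\s_\rho\s_{\mu/\rho}^*$, and $T_w\s_\mu=\s_\mu T_w=q^{\ell(w)}\s_\mu$ for $w\in\FS_\mu$.

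\para \textbf{The affine Hecke algebra.} \label{affine}
Let $\hH$ be the $\KK$-algebra generated by $T_0^{\pm1}$ and $T_1,\dots,T_{n-1}$ with the relations \eqref{hecke} only. It maps onto $\He^\KK$, and we use the above notation in both algebras. It has the basis $L_1^{e_1}\cdots L_n^{e_n}T_w$ ($e_a\in\ZZ$, $w\in\FS_n$), and it acts on $\FF$ by the Demazure--Lusztig operators (see \cite[Chapter 4]{M}):
\begin{equation}\label{DL}
L_a\mapsto x_a,\qquad T_a\mapsto q+\om_{a,a+1}(s_a-1)\quad(a\geq1).
\end{equation}
Thus $T_w$ acts as $(\prod\om_{ab})\,w$ plus an $\FF$-linear combination of shorter permutations, the product being over $a<b$ with $w^{-1}(a)>w^{-1}(b)$. Distinct field automorphisms are linearly independent, so the action is faithful. It follows that an $s_a$-invariant polynomial in $L_1,\dots,L_n$ commutes with $T_a$. We shall identify polynomials in the $x_a$ with the same polynomials in the $L_a$.

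Let $\Delta_\mu$ be the product of the $\om_{ba}$ over all pairs $a<b$ lying in a common block of $\mu$.

\begin{lem}\label{sym}
We have $\s_\mu\FF=\FF^{\FS_\mu}$. If $\FS_\rho\subset\FS_\mu$ and $f\in\FF^{\FS_\rho}$, then
\begin{equation}\label{relsym}
\s_{\mu/\rho}f=q^{\ell_\mu-\ell_\rho}\sum_{w\in\FS_\mu/\FS_\rho}w\big(f\Delta_\mu/\Delta_\rho\big).
\end{equation}
Moreover, $\sum_{w\in\FS_d}w\big(\prod_{a<b\le d}\om_{ba}\big)=[d]!$ for $d\le n$.
\end{lem}

\begin{proof}
Write the action of $\s_\mu$ as $\sum_{w\in\FS_\mu}f_w\,w$ with $f_w\in\FF$. For $s_a\in\FS_\mu$, the equality $T_a\s_\mu=q\s_\mu$ and \eqref{DL} give $s_a\s_\mu=\s_\mu$. Hence $f_w=w(f_1)$. The longest element $w_0$ of $\FS_\mu$ occurs only in $q^{\ell_\mu}T_{w_0}$, so $f_{w_0}=q^{\ell_\mu}w_0(\Delta_\mu)$. Therefore
\[
\s_\mu f=q^{\ell_\mu}\sum_{w\in\FS_\mu}w(f\Delta_\mu)\qquad(f\in\FF).
\]
On invariants, $\s_\mu$ acts by the nonzero scalar $\sum_wq^{2\ell(w)}=q^{\ell_\mu}\prod_j[\mu_j]!$. This proves the first and last assertions. For \eqref{relsym}, write $f=\s_\rho f'$, apply the displayed formula to $\s_{\mu/\rho}f=\s_\mu f'$, and note that $\Delta_\mu/\Delta_\rho$ is $\FS_\rho$-invariant.
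\end{proof}

\para \textbf{Cyclotomic $q$-Schur algebras.}
For $\mu\in\vL$, put
\[
u_\mu=\prod_{i=1}^{m-1}\ \prod_{a\le\mu_1+\dots+\mu_i}g_i(L_a),\qquad m_\mu=\s_\mu u_\mu=u_\mu\s_\mu .
\]
The cyclotomic $q$-Schur algebra over $R$ is
\[
\Sc^R=\Sc^R_{n,r}(\Bm)=\End_{\He^R}\Big(\bigoplus_{\mu\in\vL}m_\mu\He^R\Big).
\]
By localization, $\Sc^\AA\subset\Sc^\KK=\KK\otimes_\AA\Sc^\AA$. We denote the projection onto $m_\mu\He^R$ by $1_\mu$.

For a colouring $c$ of weight $\mu$ and a set $O$ of such colourings, put
\[
v_c=\sum_{w\in\FS_n,\ c_\mu w=c}q^{\ell(w)}T_w\in\s_\mu\He^\AA,\qquad v_O=\sum_{c\in O}v_c .
\]

\para \textbf{Semistandard tableaux.} \label{tableaux}
Assume that $m_k\ge n$ for $k<r$. Cut each element of $\vL$ into $r$ components, of lengths $m_1,\dots,m_r$. Let $\vL^+$ consist of the elements all of whose components are partitions. Every $r$-multipartition which dominates an element of $\vL$ then belongs to $\vL^+$, as \cite{DJM} requires: its $k$-th component has at most $n\le m_k$ rows for $k<r$, and dominance allows at most $m_r$ rows in the last one.

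For $\la\in\vL^+$, number the boxes of its diagram along the rows, so that the rows are the blocks $B^\la_j$. A tableau of shape $\la$ is then a colouring $S$. It is \emph{semistandard} if it increases weakly along rows, increases strictly down the columns of each component, and exceeds $m_1+\dots+m_{k-1}$ on the $k$-th component. The last two conditions imply that $S\ge c_\la$ pointwise.

\begin{thm}[{\cite[\S6]{DJM}}]\label{DJM}
Assume that $m_k\ge n$ for $k<r$.
\begin{enumerate}
\item The algebra $\Sc^\AA$ has an $\AA$-linear anti-involution $*$ which sends $\vf\in1_\nu\Sc^\AA1_\mu$ to the element $\vf^*\in1_\mu\Sc^\AA1_\nu$ with $\vf^*(m_\nu)=\vf(m_\mu)^*$.
\item For a semistandard tableau $S$ of shape $\la\in\vL^+$ and weight $\mu$, there is an element $\vf_S\in1_\mu\Sc^\AA1_\la$ with $\vf_S(m_\la)=v_{S\FS_\la}u_\la$. The products $\vf_S\vf_T^*$, for $S$ and $T$ of the same shape, form an $\AA$-basis of $\Sc^\AA$.
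\end{enumerate}
\end{thm}

In the notation of \cite{DJM}, $\vf_S$ is $\vf_{ST^\la}$ and $\vf_S\vf_T^*$ is $\vf_{ST}$. The elements $q$ and $T_a$ ($a\ge1$) of that paper are our $q^2$ and $qT_a$.

\section{Generators of cyclotomic $q$-Schur algebras}\label{sec:gen}

We now construct the action of $\CU$ from the affine Hecke algebra, and show that its divided powers, with the projections $1_\mu$, generate $\Sc^\AA$.

\para \label{operators}
Let $\mu\in\vL$ and $d\ge1$, and suppose that $\nu=\mu\pm d\alpha_i\in\vL$. Put $N=\mu_1+\dots+\mu_i$. Then $c_\mu=c_\nu\pm D$, where $D=\{N+1,\dots,N+d\}$ for the upper sign and $D=\{N-d+1,\dots,N\}$ for the lower sign. The Young subgroup $\FS_\rho=\FS_\mu\cap\FS_\nu$ is the stabilizer of $D$ in each of $\FS_\mu$ and $\FS_\nu$. An $\FS_\rho$-invariant polynomial $f$ commutes with $\s_\rho$, and so
\begin{equation}\label{slide}
\s_{\nu/\rho}\,f\,\s_\mu=\s_{\nu/\rho}\,\s_\rho\, f\,\s_{\mu/\rho}^*=\s_\nu\,f\,\s_{\mu/\rho}^*.
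\end{equation}
Two such polynomials are $h^+=\prod_{a\in D}L_a^tg_i(L_a)$ and $h^-=\prod_{a\in D}L_a^t$.

For a left $\hH$-module $M$, form the external direct sum
\[
V(M)=\bigoplus_{\mu\in\vL}\s_\mu M .
\]
We define operators on $V(M)$ by letting them act on $\s_\mu M$ as the following left multiplications:
\begin{equation}\label{left}
\sK_j^\pm=q^{\pm\mu_j},\qquad \sI^\pm_{j,t}=P_t^\pm(B^\mu_j),\qquad
\sX^\pm_{i,t;d}=q^{\ell_\rho-\ell_\mu}\,\s_{\nu/\rho}\,h^\pm .
\end{equation}
The first two preserve $\s_\mu M$, and the third maps it to $\s_\nu M$ by \eqref{slide}. If $\mu\pm d\alpha_i\notin\vL$, we let $\sX^\pm_{i,t;d}$ vanish on $\s_\mu M$.

\begin{prop}\label{transfer}
For every $M$, the space $V(M)$ is a $\CU$-module on which $\CK^\pm_j$, $\CI^\pm_{j,t}$ and $\CX^{\pm(d)}_{i,t}$ act as $\sK_j^\pm$, $\sI^\pm_{j,t}$ and $\sX^\pm_{i,t;d}$.
\end{prop}

\begin{proof}
We must prove (R1)--(R8) and $(\sX^\pm_{i,t;1})^d=[d]!\,\sX^\pm_{i,t;d}$. On the summand $\s_\mu M$, each of these identities has the form $h\s_\mu M=0$, for an element $h\in\hH$ independent of $M$. If it holds for the faithful module $\FF$, then $h\s_\mu=0$ and it holds for every $M$. So we may take $M=\FF$.

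Consider the column vectors $\phi=(\phi(c))_c$ over $\FF$ such that $\phi(cw^{-1})=w(\phi(c))$ for all $c$ and $w$. The map $\phi\mapsto(q^{\ell_\mu}\phi(c_\mu))_\mu$ identifies them with $\bigoplus_\mu\FF^{\FS_\mu}=V(\FF)$. Each matrix $A$ of \ref{defmat} satisfies $A(cw^{-1},c'w^{-1})=w(A(c,c'))$, so it preserves this space of vectors. By Proposition \ref{matrices}, $V(\FF)$ becomes a $\CU$-module, on which $\CK_j^\pm$ and $\CI^\pm_{j,t}$ clearly act as claimed.

The matrix $(X^\pm_{i,t})^d$ moves a set $E$ of $d$ points, in any order. By the last assertion of Lemma \ref{sym}, the factors $\om_{ab}$ with $a,b\in E$ sum to $[d]!$ over these orders. Hence $X^{\pm(d)}_{i,t}=(X^\pm_{i,t})^d/[d]!$ has the entries
\begin{align*}
X^{+(d)}_{i,t}(c,c+E)&=\prod_{a\in E}\Big(x_a^tg_i(x_a)\prod_{b\in C_i\setminus E}\om_{ab}\Big)&&(E\subset C_i),\\
X^{-(d)}_{i,t}(c,c-E)&=\prod_{a\in E}\Big(x_a^t\prod_{b\in C_{i+1}\setminus E}\om_{ba}\Big)&&(E\subset C_{i+1}).
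\end{align*}
For $c=c_\nu$, the sets $E$ are the $w(D)$ with $w\in\FS_\nu/\FS_\rho$. We have $c_\nu\pm w(D)=c_\mu w^{-1}$, and the corresponding entry is $w(h^\pm\Delta_\nu/\Delta_\rho)$. Thus \eqref{relsym} gives
\[
q^{\ell_\nu}\big(X^{\pm(d)}_{i,t}\phi\big)(c_\nu)
=q^{\ell_\nu}\sum_{w\in\FS_\nu/\FS_\rho}w\big(h^\pm\phi(c_\mu)\Delta_\nu/\Delta_\rho\big)
=q^{\ell_\rho-\ell_\mu}\s_{\nu/\rho}h^\pm\cdot q^{\ell_\mu}\phi(c_\mu).
\]
So $\CX^{\pm(d)}_{i,t}$ acts as $\sX^\pm_{i,t;d}$.
\end{proof}

From now on we take $M=\He^\KK$. The operators \eqref{left} commute with right multiplication by $\He^\KK$.

\begin{lem}\label{integral}
The operators \eqref{left} preserve the submodule $\bigoplus_\mu m_\mu\He^\AA$ of $V(\He^\KK)$, and hence define elements of $\Sc^\AA$. With the notation of \ref{operators},
\begin{equation}\label{right}
\begin{aligned}
\sX^+_{i,t;d}(m_\mu)&=q^{\ell_\rho-\ell_\mu}\,m_\nu\Big(\prod_{a\in D}L_a^t\Big)\s_{\mu/\rho}^*,\\
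\sX^-_{i,t;d}(m_\mu)&=q^{\ell_\rho-\ell_\mu}\,m_\nu\Big(\prod_{a\in D}L_a^tg_i(L_a)\Big)\s_{\mu/\rho}^*.
\end{aligned}
\end{equation}
\end{lem}

\begin{proof}
We have $u_\nu=u_\mu\prod_{a\in D}g_i(L_a)$ for the upper sign, and $u_\mu=u_\nu\prod_{a\in D}g_i(L_a)$ for the lower sign. So \eqref{right} is \eqref{slide} with $f=h^\pm u_\mu$. The polynomial $P_t^\pm(B_j^\mu)$ has coefficients in $\ZZ[q^{\pm1}]$ and commutes with $m_\mu$.
\end{proof}

\para
Let $\mathcal F$ be the unital $\ZZ[q^{\pm1}]$-algebra of operators on $V(\He^\KK)$ generated by the $F_{i,d}=\sX^-_{i,0;d}$. For $c$ of weight $\mu$, we regard $v_c$ as an element of the summand $\s_\mu\He^\KK$. Below, $q^\bullet$ denotes a power of $q$ whose exponent is irrelevant. We claim that
\begin{equation}\label{raise}
F_{i,d}\,v_c=\sum_{E\subset C_i,\ |E|=d}q^\bullet\,v_{c+E}.
\end{equation}
Both sides vanish if $\mu_i<d$. Otherwise let $w$ be the shortest permutation with $c_\mu w=c$, so that $v_c=q^\bullet\s_\mu T_w$. By \eqref{slide},
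\[
F_{i,d}\,v_c=q^\bullet\s_\nu\s^*_{\mu/\rho}T_w=\sum_yq^\bullet\s_\nu T_{yw}=\sum_yq^\bullet v_{c_\nu yw},
\]
where $y$ runs over the shortest representatives of $\FS_\rho\backslash\FS_\mu$. Since $c_\nu=c_\mu+D$, we have $c_\nu yw=c+(yw)^{-1}(D)$. The set $(yw)^{-1}(D)$ runs once through the $d$-element subsets of $C_i$, which proves \eqref{raise}.

\begin{lem}\label{orbits}
Let $\la\in\vL$, and let $O$ be an $\FS_\la$-orbit of colourings $c\ge c_\la$. Then $v_O\in\mathcal F\s_\la$.
\end{lem}

\begin{proof}
By the quadratic relation, $h=\sum_wf_wq^{\ell(w)}T_w$ with $f_w\in\KK$ satisfies $hT_a=qh$ if and only if $f_w=f_{ws_a}$ for all $w$. So the orbit sums span the space of those combinations $h$ of the $v_c$ for which $hT_a=qh$ whenever $s_a\in\FS_\la$. Since $F_{i,d}$ commutes with right multiplication, \eqref{raise} shows that it sends an orbit sum to a $\ZZ[q^{\pm1}]$-combination of orbit sums.

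Call the blocks $B_j=B_j^\la$ rows. We use induction on the sequence of row sums $\big(\sum_{a\in B_j}c(a)\big)_{1\le j\le m}$ of $c\in O$, in the lexicographic order. If $O=\{c_\la\}$, then $v_O=\s_\la$. Otherwise choose $c\in O$, and let $B_j$ be the first row on which $c\ne c_\la$. Let $i+1$ be the largest colour on $B_j$, so that $i\ge j$. Let $E_0$ be the set of points of $B_j$ with this colour, and put $d=|E_0|$. The orbit $O'$ of $c-E_0\ge c_\la$ precedes $O$, so $v_{O'}\in\mathcal F\s_\la$.

By \eqref{raise}, $F_{i,d}v_{O'}$ is a sum of terms $q^\bullet v_{c'+E}$, where $c'\in O'$ and $E$ consists of $d$ points of colour $i$ in $c'$. The rows before $B_j$ carry only colours less than $j$, so $E$ does not meet them. There are two cases.
\begin{itemize}
\item If $E\not\subset B_j$, then $c'+E\geq c_\la$ has a smaller $j$-th row sum than $c$. So its orbit precedes $O$.
\item If $E\subset B_j$, then $c'+E\in O$. Moreover $c'+E$ determines $E$, as the set of points of $B_j$ of colour $i+1$.
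\end{itemize}
Hence $v_c$ occurs in exactly one term. It follows that $F_{i,d}v_{O'}$ is $q^\bullet v_O$ plus a $\ZZ[q^{\pm1}]$-combination of earlier orbit sums, and the induction is complete.
\end{proof}

\begin{prop}\label{generation}
If $m_k\ge n$ for $k<r$, then the $\AA$-algebra $\Sc^\AA$ is generated by the elements $1_\mu$ and $\sX^\pm_{i,0;d}$.
\end{prop}

\begin{proof}
Let $\Sc'$ be the subalgebra that they generate. Let $S$ be a semistandard tableau of shape $\la$. Since $S\ge c_\la$, Lemma \ref{orbits} provides $F\in\mathcal F$ with $F\s_\la=v_{S\FS_\la}$. Multiplying on the right by $u_\la$, we obtain $F(m_\la)=\vf_S(m_\la)$. Thus $\vf_S=F1_\la\in\Sc'$.

For $\nu=\mu+d\alpha_i\in\vL$, the formulas \eqref{right} and \eqref{left} give
\[
\big(\sX^+_{i,0;d}(m_\mu)\big)^*=q^\bullet\s_{\mu/\rho}\,m_\nu=q^\bullet\,\sX^-_{i,0;d}(m_\nu).
\]
So $*$ interchanges $\sX^+_{i,0;d}1_\mu$ and $\sX^-_{i,0;d}1_\nu$ up to powers of $q$, and it fixes $1_\mu$. Therefore $\Sc'$ is stable under $*$ and contains every $\vf_S\vf_T^*$. By Theorem \ref{DJM}, $\Sc'=\Sc^\AA$.
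\end{proof}

\section{The cyclotomic $q$-Schur algebra as a quotient of $\CU_{q,\BQ}(\Bm)$}

We can now prove Wada's theorem.

\begin{thm}[{\cite[Theorem 8.1]{W2}}]\label{main}
There is a homomorphism of $\KK$-algebras $\Psi:\CU_{q,\BQ}(\Bm)\to\Sc^\KK_{n,r}(\Bm)$ such that, for $\mu\in\vL$ and $N=\mu_1+\dots+\mu_i$,
\begin{align*}
\Psi(\CK_j^\pm)(m_\mu)&=q^{\pm\mu_j}m_\mu,\qquad
\Psi(\CI^\pm_{j,t})(m_\mu)=m_\mu P_t^\pm(B_j^\mu),\\
\Psi(\CX^+_{i,t})(m_\mu)&=q^{1-\mu_{i+1}}\,m_{\mu+\alpha_i}\,L_{N+1}^t\sum_{e=0}^{\mu_{i+1}-1}q^e\,T_{N+1}T_{N+2}\cdots T_{N+e},\\
\Psi(\CX^-_{i,t})(m_\mu)&=q^{1-\mu_i}\,m_{\mu-\alpha_i}\,L_N^t\,g_i(L_N)\sum_{e=0}^{\mu_i-1}q^e\,T_{N-1}T_{N-2}\cdots T_{N-e},
\end{align*}
where the last two expressions are zero if $\mu\pm\alpha_i\notin\vL$. It restricts to a homomorphism $\Psi_\AA:\CU_\AA\to\Sc^\AA_{n,r}(\Bm)$. If $m_k\ge n$ for $k=1,\dots,r-1$, then $\Psi$ and $\Psi_\AA$ are surjective.
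\end{thm}

\begin{proof}
By Proposition \ref{transfer} and Lemma \ref{integral}, $\CU$ acts on $\bigoplus_\mu m_\mu\He^\KK$ by endomorphisms of right $\He^\KK$-modules. This defines $\Psi$. The formulas for $\Psi(\CX^\pm_{i,t})$ are \eqref{right} with $d=1$, and the other two follow from \eqref{left}.

The images of $\CK_j^\pm$, $\CI^\pm_{j,t}$ and $\CX^{\pm(d)}_{i,t}$ lie in $\Sc^\AA$, again by Proposition \ref{transfer} and Lemma \ref{integral}. The element $\qbin{\CK_j;0}{d}$ acts on $m_\mu\He^\KK$ by the Gaussian binomial coefficient $\qbin{\mu_j}{d}\in\ZZ[q^{\pm1}]$. Hence $\Psi(\CU_\AA)\subset\Sc^\AA$.

For $\mu,\nu\in\vL$, the product $\prod_j\qbin{\nu_j}{\mu_j}$ vanishes unless $\nu_j\ge\mu_j$ for all $j$, that is, unless $\nu=\mu$. So $\Psi\big(\prod_j\qbin{\CK_j;0}{\mu_j}\big)=1_\mu$. Also $\Psi(\CX^{\pm(d)}_{i,0})=\sX^\pm_{i,0;d}$. Under the hypothesis on $\Bm$, Proposition \ref{generation} now shows that $\Psi_\AA$ is surjective. Extending scalars to $\KK$, we see that $\Psi$ is surjective as well.
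\end{proof}

\rmks
\begin{enumerate}
\item The map $\Psi$ is exactly the one in \cite{W2}. The images of $\CK_j^\pm$, $\CI^\pm_{j,t}$ and $\CX^\pm_{i,0}$ are defined there by the formulas above (see \ref{rational}). The remaining images are defined by the recursion $\CX^\pm_{i,t+1}=\pm[\CI^\pm_{i,1},\CX^\pm_{i,t}]$, which holds in $\CU$ by (R4) and (R5).
\item The hypothesis on $\Bm$ enters only in \ref{tableaux}, where it ensures that the shapes indexing the semistandard basis are themselves weights. Wada expects surjectivity without this hypothesis \cite[Remark 8.2]{W2}. We do not address that question here.
\end{enumerate}

\begin{thebibliography}{DJM}

\bibitem[AK]{AK} S. Ariki and K. Koike, \emph{A Hecke algebra of $(\ZZ/r\ZZ)\wr\FS_n$ and construction of its irreducible representations}, Adv. Math. \textbf{106} (1994), 216--243.

\bibitem[BLM]{BLM} A. A. Beilinson, G. Lusztig and R. MacPherson, \emph{A geometric setting for the quantum deformation of $GL_n$}, Duke Math. J. \textbf{61} (1990), 655--677.

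\bibitem[DJM]{DJM} R. Dipper, G. James and A. Mathas, \emph{Cyclotomic $q$-Schur algebras}, Math. Z. \textbf{229} (1998), 385--416.

\bibitem[DR]{DR} J. Du and H. Rui, \emph{Borel type subalgebras of the $q$-Schur$^m$ algebra}, J. Algebra \textbf{213} (1999), 567--595.

\bibitem[FT]{FT} M. Finkelberg and A. Tsymbaliuk, \emph{Multiplicative slices, relativistic Toda and shifted quantum affine algebras}, Progr. Math. \textbf{330}, Birkh\"auser, 2019, 133--304.

\bibitem[GV]{GV} V. Ginzburg and E. Vasserot, \emph{Langlands reciprocity for affine quantum groups of type $A_n$}, Internat. Math. Res. Notices (1993), no. 3, 67--85.

\bibitem[J]{J} M. Jimbo, \emph{A $q$-analogue of $U(\mathfrak{gl}(N+1))$, Hecke algebra, and the Yang--Baxter equation}, Lett. Math. Phys. \textbf{11} (1986), 247--252.

\bibitem[KW]{KW} R. Kodera and K. Wada, \emph{Finite dimensional simple modules of $(q,\mathbf Q)$-current algebras}, arXiv:2004.11069.

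\bibitem[M]{M} I. G. Macdonald, \emph{Affine Hecke algebras and orthogonal polynomials}, Cambridge Tracts in Math. \textbf{157}, Cambridge Univ. Press, 2003.

\bibitem[MaS]{MaS} R. Maksimau and C. Stroppel, \emph{Higher level affine Schur and Hecke algebras}, arXiv:1805.02425.

\bibitem[MiS]{MiS} V. Miemietz and C. Stroppel, \emph{Affine quiver Schur algebras and $p$-adic $GL_n$}, arXiv:1601.07323.

\bibitem[SSW]{SSW} Y. Shen, L. Song and W. Wang, \emph{Affine and cyclotomic $q$-Schur categories via webs}, arXiv:2504.10270.

\bibitem[V]{V} E. Vasserot, \emph{Affine quantum groups and equivariant $K$-theory}, Transform. Groups \textbf{3} (1998), 269--299.

\bibitem[W1]{W1} K. Wada, \emph{Presenting cyclotomic $q$-Schur algebras}, Nagoya Math. J. \textbf{201} (2011), 45--116.

\bibitem[W2]{W2} K. Wada, \emph{New realization of cyclotomic $q$-Schur algebras I}, arXiv:1504.03863.

\bibitem[W3]{W3} K. Wada, \emph{Schur--Weyl dualities for shifted quantum affine algebras and Ariki--Koike algebras}, arXiv:2310.14630.

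\end{thebibliography}

\end{document}
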